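\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\div}{\mathop{\mathrm{div}}\nolimits}
\newcommand{\curl}{\mathop{\mathrm{curl}}\nolimits}

\begin{document}

\title{Liouville theorems for steady axisymmetric Navier--Stokes flows
with nonzero mean flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bounded stationary solutions of the Navier--Stokes equations
in $\R^3$ that are axisymmetric, with swirl, and whose mean velocity
through large coaxial discs stays away from zero. We show that such a
flow is constant if its circulation $ru_\theta$ is bounded, or if its
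meridional velocity has a limit far from the axis. No smallness,
periodicity or integrability is assumed, and backflow and closed
streamlines are allowed. If the axial velocity has a positive lower
bound, it is enough that the pressure be bounded from above. The proofs
rest on large-scale estimates of parabolic type for the
advection-diffusion operator. Since the axial coordinate is not
monotone along the flow, these are obtained from the topology of level
sets in the meridian half-plane. The case of vanishing mean flux
remains open.
\end{abstract}

\section{Introduction}\label{sec1}

Bounded entire solutions of the Navier--Stokes equations arise as limits
of rescaled flows near a potential singularity. Koch, Nadirashvili,
Seregin \& \v{S}ver\'ak \cite{KNSS} proved that those which are
{\em axisymmetric without swirl} are constant in space, and left open
the case with swirl. That problem is unsolved even for stationary
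solutions, and even if the circulation around the axis is bounded. It
is known to have a positive answer in the following situations.
\begin{itemize}\setlength{\itemsep}{0pt}
\item The velocity is $O(1/r)$, where $r$ is the distance to the axis
\cite{KNSS}, or the circulation is bounded and the velocity has a vector
potential in BMO \cite{LZ}.
\item The circulation lies in some $L^q$ with $q<\infty$, or tends to
zero far from the axis \cite{LZZ}.
\item The flow is periodic along the axis, and either has bounded
circulation \cite{LRZ} or is stationary \cite{BGWX}.
\end{itemize}
Stationary flows with a nonzero limit at infinity are also known to be
constant if their Dirichlet integral is finite, see
\cite[Chapter~X]{Ga}. Each of these results requires decay, periodicity,
or a scale invariant bound. In this paper we treat stationary flows
that have none of these properties, but carry a net flux along the axis.

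We consider smooth solutions in $\R^3$ of
\begin{equation}\label{NS}
  (u\cdot\nabla)u + \nabla p \,=\, \Delta u~, \qquad \div u \,=\, 0~,
\end{equation}
of the form $u = u_re_r + u_\theta e_\theta + u_ze_z$, where the three
components depend only on the cylindrical coordinates $r = |x'|$ and $z$
of the point $x = (x',z)$. We write $v = u_re_r + u_ze_z$ for the
meridional velocity, $\omega = \curl u$ for the vorticity, and
\[
  L_\sigma \,=\, u\cdot\nabla - \Delta + \frac{\sigma}{r}\,\partial_r~,
  \qquad \sigma \in \{0,2\}~.
\]
The circulation $\Gamma = ru_\theta$ and the head pressure
$Q = p + \frac12|u|^2$ satisfy the classical equations
\begin{equation}\label{GQ}
  L_2\Gamma \,=\, 0~, \qquad L_0Q \,=\, -|\omega|^2~.
\end{equation}
The mean velocity through the horizontal disc of radius $r$ centered at
height $z$ on the axis is
\[
  U(r,z) \,=\, \frac{2}{r^2}\int_0^r u_z(s,z)\,s\dd s~.
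\]
We say that the flow has {\em nonzero mean flux} if
\begin{equation}\label{flux}
  \liminf_{r\to\infty}\ \inf_{z\in\R}\,|U(r,z)| \,>\, 0~.
\end{equation}
Our first result is the following.

\begin{thm}\label{main1}
Let $u$ be a bounded axisymmetric solution of \eqref{NS} with nonzero
mean flux. Assume one of the two conditions below:\\[1mm]
a) the circulation $\Gamma$ is bounded;\\[1mm]
b) $u_r \to 0$ and $u_z \to U_\infty \in \R$ as $r\to\infty$, uniformly
in $z$.\\[1mm]
Then $u$ is constant.
\end{thm}

Case a) settles the {\em stationary Liouville problem with bounded
circulation} for all flows with nonzero mean flux. Condition
\eqref{flux} gives no sign to $u_z$ and does not make $u$ close to a
constant. It allows recirculation bubbles all along the axis, and
counterflows and eddies of size comparable to $r$ at every distance $r$.
In case b), condition \eqref{flux} just says that $U_\infty\neq0$.
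No rate of convergence is needed there, nothing is assumed near the
axis, and $\Gamma$ may a priori grow linearly. Applying b) in a moving
frame, we obtain:

\begin{cor}\label{waves}
Let $w(x-cte_z)$ be a smooth, bounded, axisymmetric travelling wave of
the time-dependent Navier--Stokes equations, with $c \neq 0$. If $w_r$
and $w_z$ tend to zero as $r\to\infty$, uniformly in $z$, then $w=0$.
\end{cor}

When backflow is excluded, a one-sided bound on the pressure can replace
both a) and b). This is our second result.

\begin{thm}\label{main2}
Let $u$ be a bounded axisymmetric solution of \eqref{NS} such that
$\inf u_z > 0$ and $\sup p < \infty$. Then $u$ is constant.
\end{thm}

The swirl may here be arbitrarily large compared with $\inf u_z$. Both
theorems fail for the Euler equations, which are solved by
$u = e_z + V(r)e_\theta$ for every $V\in C_c^\infty(0,\infty)$. They also
fail for unbounded velocities, as $u = e_z + re_\theta$ shows.

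The difficulty is that a bounded drift is {\em supercritical} at large
scales. For general bounded divergence-free drifts in $\R^3$, bounded
solutions of $L_0f=0$ need not be constant \cite{SSSZ}. We work on long
cylinders, of radius $R$ and length $R^2$, with lateral cut-off
functions that are constant along streamlines. Lateral transport then
drops out of the energy estimates, and $z$ behaves like a time variable.
If there is backflow, however, the energy estimates give no control
uniformly in $z$, which the usual parabolic theory requires. Our
substitute is Lemma~\ref{offaxis}. By the maximum principle, a
subsolution that is large at one point is large along a curve. This
curve is either very long, or it crosses a definite amount of flux,
and both possibilities cost energy.

Several ingredients are borrowed. Following level curves by means of
the maximum principle, and using the head pressure as a subsolution, are
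classical for planar steady flows \cite{GW,Am}. The iterations and the
logarithmic estimate come from the De Giorgi--Moser theory \cite{DG,Mo},
the latter in a form close to \cite{GI}. That the axis acts as a source
of positivity for the circulation equation was exploited, for critical
drifts, in \cite{CSTY,LZ,NU}.

We stress that our results fall short of the full Liouville problem.
They say nothing when \eqref{flux} fails, in particular about solutions
with finite Dirichlet integral that vanish at infinity; see \cite{WY,Le}
for recent progress on that question. We also do not know whether
\eqref{flux} alone forces a bounded solution to be constant.

Section~\ref{sec2} introduces the cut-off functions and two energy
inequalities. The large-scale estimates for $L_\sigma$ are established
in Section~\ref{sec3}. In Section~\ref{sec4} we deduce lower bounds on
the growth of $\Gamma$ and prove Theorem~\ref{main1}.
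Theorem~\ref{main2} is proved in Section~\ref{sec5}.

\section{Cut-off functions adapted to the flow}\label{sec2}

Both theorems will follow once we know that $\Gamma \equiv 0$. Indeed,
by \cite[Theorem~5.2]{KNSS}, a bounded weak solution of the
Navier--Stokes equations in $\R^3\times(-\infty,0)$ that is axisymmetric
without swirl has the form $b(t)e_z$.

Using the scaling $u \mapsto \lambda u(\lambda\,\cdot)$, and a reflection
in the plane $z=0$ if necessary, we assume from now on that
\begin{equation}\label{norm}
  |u| \,\le\, 1~, \qquad U(r,z) \,\ge\, \kappa \quad\hbox{for } r\ge r_0~,
\end{equation}
where $0<\kappa\le1$ and $r_0\ge1$. Positive constants $C,c$ depend only
on $\kappa$ and $r_0$, and any further dependence is shown by a
subscript. All scalar functions are axisymmetric, and integrals are
taken with respect to Lebesgue's measure in $\R^3$ unless otherwise
indicated. We denote
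\[
  C_R(z_0) \,=\, \{r<R\,,~|z-z_0|<R^2\}~, \qquad
  \|f\|_R \,=\, \Bigl(\fint_{C_R(z_0)}f^2\Bigr)^{1/2}~,
\]
and we omit $z_0$ when it is fixed by the context.

The stream function $\psi = \frac12r^2U$ is smooth in $\R^3$ and
satisfies $\partial_r\psi = ru_z$, $\partial_z\psi = -ru_r$. Hence
$u\cdot\nabla\psi=0$ and $|\nabla\psi|\le r$. Let $K = 4/\sqrt\kappa$.
For any $\rho\ge r_0$ we have
\[
  \psi \,\le\, \rho^2/2 \quad\hbox{if } r\le\rho~, \qquad
  \psi \,\ge\, 8\rho^2 \quad\hbox{if } r\ge K\rho~.
\]
Fix a smooth non-increasing function $\eta$ equal to $1$ on
$(-\infty,1]$ and to $0$ on $[2,\infty)$, and set
\[
  \eta_\rho \,=\, \eta(\psi/\rho^2)~, \qquad
  \beta_\rho \,=\, -\eta'(\psi/\rho^2) \,\ge\, 0~.
\]
Then $\eta_\rho=1$ for $r\le\rho$, $\eta_\rho=0$ for $r\ge K\rho$, and
$\beta_\rho$ is supported in $\{\rho<r<K\rho\}$. Both functions are
annihilated by $u\cdot\nabla$, and their gradients are bounded by
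$C/\rho$. Whatever the sign of $u_z$, we have
\begin{equation}\label{beta}
  \int_{\R^2}u_z\,\beta_\rho\dd x'
  \,=\, -2\pi\rho^2\int_0^\infty\partial_r\eta_\rho\dd r
  \,=\, 2\pi\rho^2~, \qquad z\in\R~.
\end{equation}

A {\em cut-off} is a smooth, compactly supported function $\phi$ with
values in $[0,1]$. We measure it by
\[
  \cE(\phi) \,=\, |\nabla\phi|^2 + |u\cdot\nabla\phi|
  + r^{-1}|\partial_r\phi|~.
\]
If $\phi = \eta_R\,\zeta((z-z_0)/R^2)$, where $R\ge r_0$ and $\zeta$ is a
fixed cut-off on $\R$, then $\cE(\phi)\le C_\zeta R^{-2}$. Integration
by parts gives, for compactly supported $\varphi$,
\begin{equation}\label{weak}
  \int (L_\sigma f)\varphi \,=\, \int\Bigl(\nabla f\cdot\nabla\varphi
  - f\,u\cdot\nabla\varphi - \frac{\sigma}{r}f\,\partial_r\varphi\Bigr)
  - 2\pi\sigma\int_\R (f\varphi)(0,z)\dd z~.
\end{equation}
We use the right-hand side as a definition if $f$ is only Lipschitz. The
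chain rule
$L_\sigma\Phi(F) = \Phi'(F)L_\sigma F - \Phi''(F)|\nabla F|^2$ will be
applied to convex functions such as $\Phi(s)=s_+$ after the usual
regularization.

We call a smooth function $F$ a {\em subsolution} if either $L_0F\le0$,
or $L_2F\le0$ and $F\le0$ on the axis. In that case $F-k$ is a
subsolution for all $k\ge0$. Note that $\Gamma$ and $-\Gamma$ are
subsolutions.

\begin{lem}\label{energy}
Let $\phi$ be a cut-off.\\[1mm]
i) If $F$ is a subsolution, then
$\int|\nabla F_+|^2\phi^2 \le C\int F_+^2\,\cE(\phi)$.\\[1mm]
ii) If $V$ is smooth, $0\le V\le2$, and $L_\sigma V\ge0$, then
\[
  \int(L_\sigma V)\phi^2 + \sigma\int_\R (V^{1/2}\phi^2)(0,z)\dd z
  \,\le\, C\int V^{1/2}\,\cE(\phi)~.
\]
\end{lem}

\begin{proof}
For i), we test the inequality $L_\sigma(F_+^2)\le-2|\nabla F_+|^2$ with
$\phi^2$ and use Young's inequality. The last term in \eqref{weak}
vanishes. For ii), let $H=(V+\epsilon)^{1/2}$ with $0<\epsilon<1$, so that
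\[
  L_\sigma H \,=\, \frac{L_\sigma V}{2H} + \frac{|\nabla H|^2}{H}~.
\]
We test with $\phi^2$, use the bound
$\nabla H\cdot\nabla\phi^2\le\phi^2|\nabla H|^2/H+H|\nabla\phi|^2$, and let
$\epsilon\to0$.
\end{proof}

In particular, any subsolution in $C_{KR}$ satisfies
\begin{equation}\label{cacc}
  \int_{C_R}|\nabla F_+|^2 \,\le\, \frac{C}{R^2}\int_{C_{KR}}F_+^2~,
  \qquad R\ge r_0~.
\end{equation}
On cylinders of bounded size we can also use ordinary cut-offs, which
are independent of $r$ near the axis. Lemma~\ref{energy}.i), applied to
$F-k$ for all $k\ge0$, then provides the inequalities needed for
De Giorgi's iteration \cite{DG}. Thus, for any $A\ge1$,
\begin{equation}\label{unit}
  \sup_{C_\rho}F \,\le\, C_A\|F_+\|_{K^2\rho}~, \qquad 1\le\rho\le A~.
\end{equation}

\section{Large-scale estimates for the linear operator}\label{sec3}

The results of this section use only \eqref{norm} and the fact that $u$
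is smooth, axisymmetric, and divergence-free.

\subsection{Upper bounds for subsolutions}

Our goal is to prove \eqref{unit} with a constant independent of the
scale. We first stay away from the axis.

\begin{lem}\label{offaxis}
Let $0<\tau<1$ and $\tau R\ge Kr_0$. If $F$ is a subsolution in
$C_{K^2R}$, then
\[
  \sup_{C_R\cap\{r\ge\tau R\}}F \,\le\, C_\tau\|F_+\|_{K^2R}~.
\]
\end{lem}

\begin{proof}
Let $f=F_+$ and $E=\int_{C_{KR}}(|\nabla f|^2+R^{-2}f^2)$. By \eqref{cacc}
we have $E\le CR^2\|f\|_{K^2R}^2$. Fix a point $(\rho,z_1)$ of $C_R$ with
$\rho\ge\tau R$ and $h:=F(\rho,z_1)>0$. It suffices to show that
\begin{equation}\label{goal}
  h^2R^2 \,\le\, C_\tau E~.
\end{equation}
In the meridian half-plane, consider the rectangle
\[
  \cR \,=\, \{\rho/K<r<K\rho\,,~|z-z_1|<R^2\}~.
\]
By the maximum principle, the connected component of
$\cR\cap\{F>3h/4\}$ containing $(\rho,z_1)$ is not relatively compact in
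$\cR$. So there is a simple polygonal arc, on which $F>2h/3$, that joins
$(\rho,z_1)$ to $\partial\cR$ inside $\cR$. There are two possibilities.

\smallskip\noindent
a) {\em The arc ends on a side $|z-z_1|=R^2$.} For all $z$ in an
interval of length $R^2$, the function $f(\cdot,z)$ then exceeds $2h/3$
somewhere in $[\rho/K,K\rho]$. The one-dimensional Sobolev inequality
gives
\[
  h^2 \,\le\, C\int_{\rho/K}^{K\rho}\bigl(|\partial_rf|^2+\rho^{-2}f^2
  \bigr)\,r\dd r~,
\]
and integrating in $z$ we obtain \eqref{goal}.

\smallskip\noindent
b) {\em The arc ends on a side $r=K\rho$ or $r=\rho/K$.} Its portion
$\gamma$ after the last passage through $r=\rho$ is then a cross-cut of
\[
  S \,=\, \{\rho_1<r<K\rho_1\,,~|z-z_1|<2R^2\}~, \qquad\hbox{where }
  \rho_1\in\{\rho,\rho/K\}~.
\]
It divides $S$ into a part $S_-$, containing the points with
$z<z_1-R^2$, and a part $S_+$, containing those with $z>z_1+R^2$. Let
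$\Phi$ be smooth and non-decreasing, with $\Phi=0$ on $(-\infty,\frac14]$
and $\Phi=1$ on $[\frac12,\infty)$. We define
\[
  w \,=\, \Phi(F/h) \quad\hbox{in } S_-~, \qquad
  w \,=\, 1 \quad\hbox{in } S\setminus S_-~.
\]
As $\Phi(F/h)=1$ near $\gamma$, the function $w$ is smooth in $S$, and
\begin{equation}\label{wbounds}
  L_\sigma w \,\le\, \frac{C}{h^2}|\nabla f|^2~, \qquad
  |\nabla w| \,\le\, \frac{C}{h^2}f|\nabla f|~, \qquad
  0 \,\le\, w \,\le\, \frac{16}{h^2}f^2 \quad\hbox{in } S_-~.
\end{equation}
Let $\zeta=\zeta(z)$ be a cut-off equal to $1$ for $|z-z_1|\le R^2$ and
supported in $|z-z_1|<2R^2$, with $|\zeta'|\le CR^{-2}$. Writing
$\beta=\beta_{\rho_1}$, we have
\[
  -\int w\,u_z\beta\zeta' \,=\, \int(L_\sigma w)\beta\zeta
  - \int\nabla w\cdot\nabla(\beta\zeta)
  - \int\frac{\sigma}{r}\,\partial_rw\,\beta\zeta~.
\]
All integrands are supported in $C_{KR}$, and by \eqref{wbounds} the
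right-hand side is at most $C_\tau h^{-2}E$. On the left, the region
$z<z_1-R^2$ contributes at most $Ch^{-2}E$ in absolute value. In the
region $z>z_1+R^2$ we have $w=1$, so the contribution is exactly
$2\pi\rho_1^2$ by \eqref{beta}. Since $\rho_1\ge\tau R/K$, this proves
\eqref{goal}.
\end{proof}

\begin{prop}\label{supbound}
There exists $R_*=R_*(\kappa,r_0)$ such that, if $R\ge R_*$ and $F$ is a
subsolution in $C_{K^3R}(z_0)$, then
\[
  \sup_{C_R(z_0)}F \,\le\, C\|F_+\|_{K^3R}~.
\]
\end{prop}

\begin{proof}
Fix $z_1$ with $|z_1-z_0|<R^2$. In this proof all cylinders are centered
at $z_1$; note that $C_{K^2R}(z_1)\subset C_{K^3R}(z_0)$. Let
$\tau\le K^{-2}$ be a constant to be chosen, and $R_*=Kr_0/\tau$. Set
$R_j=K^{-2j}R$, and let $n$ be the last index for which $R_n\ge R_*$.
Starting from $k_0=0$, we define
\[
  f_j \,=\, (F-k_j)_+~, \qquad a_j \,=\, \|f_j\|_{K^2R_j}~, \qquad
  k_{j+1} \,=\, k_j+C_\tau a_j~,
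\]
where $C_\tau$ is the constant in Lemma~\ref{offaxis}. For $j\le n$,
that lemma shows that $f_{j+1}=0$ in $C_{R_j}\cap\{r\ge\tau R_j\}$.
Using Poincar\'e's inequality in discs of radius $\tau R_j$, and then
\eqref{cacc}, we find
\[
  \int_{C_{R_j}}f_{j+1}^2 \,\le\, \tau^2R_j^2\int_{C_{R_j}}
  |\nabla f_{j+1}|^2 \,\le\, C\tau^2\int_{C_{KR_j}}f_j^2~.
\]
Thus $a_{j+1}\le C\tau a_j$ with $C$ independent of $\tau$, and we choose
$\tau$ so that $C\tau\le1/2$. It follows that $k_{n+1}\le2C_\tau a_0$.

Since $\tau R_j\le R_{j+1}$, we have $F(r,z_1)\le k_{n+1}$ for
$R_{n+1}\le r<R$. As $1\le R_{n+1}<R_*$, we also deduce from \eqref{unit}
that $F\le k_{n+1}+Ca_{n+1}$ in $C_{R_{n+1}}$. Hence $F(r,z_1)\le Ca_0$
for all $r<R$.
\end{proof}

\subsection{Downstream propagation of positivity}

From now on all cylinders are centered at $z_0=0$, and we denote by
$C_R^-=C_R\cap\{z<0\}$ the upstream half of $C_R$.

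\begin{prop}\label{positivity}
For any $\mu\in(0,1)$, there exist $\theta,\epsilon\in(0,1)$ such that the
following holds for all sufficiently large $R$. Let $G\ge0$ be smooth and
satisfy $L_\sigma G\ge0$ in $C_{K^2R}$. If $\sigma=2$, assume also that
$G\ge1$ on the axis. If
\[
  |\{G\ge1\}\cap C_R^-| \,\ge\, \mu R^4~,
\]
then $G\ge\epsilon$ in $C_{\theta R}$. The numbers $\theta,\epsilon$ and the
threshold for $R$ depend only on $\mu,\kappa,r_0$.
\end{prop}

\begin{proof}
Let $\epsilon=e^{-\Lambda}$, where $\Lambda\ge1$ will be chosen later, and
set $F=-\log(G+\epsilon)$, $f=F_+$. Then $F$ is a subsolution,
$0\le f\le\Lambda$, and $f=0$ wherever $G\ge1$. Moreover
\begin{equation}\label{logeq}
  L_\sigma f+|\nabla f|^2 \,\le\, 0~.
\end{equation}
We test \eqref{logeq} with $\phi^2$, where $\phi$ is a cut-off in
$C_{K^2R}$ equal to $1$ in $C_{KR}$, with $\cE(\phi)\le CR^{-2}$. There is
no contribution from the axis, and Young's inequality gives
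\begin{equation}\label{loggrad}
  \int_{-R^2}^{R^2}e(z)\dd z \,\le\, C\Lambda R^2~, \qquad\hbox{where}\quad
  e(z) \,=\, \int_{r<KR}|\nabla f|^2\dd x'~.
\end{equation}

Let $m(z)$ be the mean of $f$ over the disc $\{r<KR\}$ at height $z$. We
compare it with the flux average
\[
  W(z) \,=\, \frac{1}{2\pi R^2}\int_{\R^2}f\,u_z\beta_R\dd x'~.
\]
The weight $u_z\beta_R$ may change sign, but it is bounded and
normalized by \eqref{beta}. Poincar\'e's inequality therefore yields
\begin{equation}\label{Wm}
  |W(z)-m(z)| \,\le\, Ce(z)^{1/2}~.
\end{equation}
Let $\nu=\mu/8$, and let $J$ be the set of all $z\in(-R^2,-\nu R^2)$ for
which $\{G\ge1\}$ occupies an area at least $\nu R^2$ of the disc
$\{r<R\}$. We have $\mu R^4\le\pi R^2(|J|+\nu R^2)+\nu R^4$, hence
$|J|\ge\nu R^2$. For $z\in J$, Poincar\'e's inequality gives
\begin{equation}\label{monJ}
  m(z) \,\le\, C_\mu e(z)^{1/2}~.
\end{equation}

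Now let $I=(-\nu R^2,\nu R^2)$, and let $\zeta$ be the compactly
supported Lipschitz function with
$\zeta'=\mathbf{1}_J/|J|-\mathbf{1}_I/|I|$. As $J$ lies to the left of
$I$, we have $0\le\zeta\le1$. Testing $L_\sigma f\le0$ with
$\beta_R\zeta$, we obtain
\begin{align*}
  2\pi R^2\Bigl(\fint_IW\dd z-\fint_JW\dd z\Bigr) \,&\le\,
  -\int\nabla f\cdot\nabla(\beta_R\zeta)
  -\int\frac{\sigma}{r}\,\partial_rf\,\beta_R\zeta\\
  \,&\le\, C_\mu\int_{-R^2}^{R^2}e(z)^{1/2}\dd z~.
\end{align*}
Together with \eqref{loggrad}--\eqref{monJ}, this shows that
$\fint_Im\dd z\le C_\mu\Lambda^{1/2}$. Since $0\le f\le\Lambda$, we infer
that $\|f\|_{\sqrt\nu R}\le C_\mu\Lambda^{3/4}$. By
Proposition~\ref{supbound}, we thus have $F\le C_\mu\Lambda^{3/4}$ in
$C_{\theta R}$, where $\theta=\sqrt\nu/K^3$. If $\Lambda$ is so large that
$C_\mu\Lambda^{3/4}\le\Lambda-\log2$, we conclude that
$G+\epsilon\ge2\epsilon$ in $C_{\theta R}$.
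\end{proof}

\section{Growth of the circulation}\label{sec4}

\subsection{A general lower bound}

\begin{prop}\label{holder}
There exists $\alpha=\alpha(\kappa,r_0)>0$ such that, if
$|\Gamma|\le A(1+r)^\alpha$ for some $A>0$, then $\Gamma\equiv0$.
\end{prop}

\begin{proof}
Let $N(R)=\sup_{C_R}|\Gamma|$, and assume that $N(K^2R)>0$ for some
large $R$. For either choice of sign, the function
$V=1\pm\Gamma/N(K^2R)$ satisfies $0\le V\le2$ and $L_2V=0$ in $C_{K^2R}$,
and $V=1$ on the axis. We apply Lemma~\ref{energy}.ii) with
$\phi=\eta_{R/K}\,\zeta(z/R^2)$, where $\zeta$ is a fixed nonzero cut-off
supported in $(-1,0)$. This gives
\[
  R^2 \,\le\, \frac{C}{R^2}\int_{C_R^-}V^{1/2}~.
\]
As $V\le2$, there are constants $\delta,\mu\in(0,1)$, depending only on
$\kappa$ and $r_0$, such that $|\{V\ge\delta\}\cap C_R^-|\ge\mu R^4$.
Proposition~\ref{positivity}, applied to $V/\delta$, shows that
$V\ge\epsilon\delta$ in $C_{\theta R}$. Taking both signs into account, we
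obtain
\[
  N(\theta R) \,\le\, (1-\epsilon\delta)\,N(K^2R)
\]
for all large $R$. Let $\lambda=\theta/K^2$, and define $\alpha$ by
$\lambda^{2\alpha}=1-\epsilon\delta$. For large $\rho$ and any $n\ge1$, we
have
\[
  N(\rho) \,\le\, \lambda^{2\alpha n}N(\lambda^{-n}\rho) \,\le\,
  A\lambda^{2\alpha n}(1+\lambda^{-n}\rho)^\alpha~.
\]
Letting $n\to\infty$, we get $N(\rho)=0$.
\end{proof}

This proves Theorem~\ref{main1} in case a), under a slightly weaker
assumption than stated.

\subsection{Asymptotically parallel flows}

In general we only know that $|\Gamma|\le r$. To exclude linear growth,
we compare the equation for $\Gamma$ with the radial heat equation in
$\R^4$. In view of Section~\ref{sec5}, we allow two families of
cylinders:
\[
  D_R \,=\, \{r<R\,,~-R^2<z<R^\iota\}~, \qquad \iota\in\{1,2\}~.
\]

\begin{prop}\label{parallel}
Fix $\iota\in\{1,2\}$. Assume that
\begin{equation}\label{hyp1}
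  \lim_{R\to\infty}\fint_{D_R}|v-U(R,z)e_z|^2 \,=\, 0~,
\end{equation}
and that, for all large $R$,
\begin{equation}\label{hyp2}
  \sup_{D_R}|\Gamma| \,\le\, C\Bigl(\fint_{D_{K^3R}}\Gamma^2\Bigr)^{1/2}~.
\end{equation}
Then $\Gamma\equiv0$.
\end{prop}

\begin{proof}
Let $f=|\Gamma|$ and $N(R)=\sup_{D_R}f$. We claim that, for any
sufficiently small $\theta>0$, there exists $R_\theta$ such that
\begin{equation}\label{claim}
  \fint_{D_{\theta R}}f \,\le\, C\theta^2N(KR)~, \qquad R\ge R_\theta~,
\end{equation}
where $C$ does not depend on $\theta$.

We first construct a test function. Let $b=b(t)$ be a cut-off on $\R$.
If $\iota=2$, we take $b$ supported in $(-2\theta^2,2\theta^2)$ and equal
to $1$ on $[-\theta^2,\theta^2]$. If $\iota=1$, we take $b$ supported in
$(-2\theta^2,0)$ and equal to $1$ on $[-\theta^2,-\theta^4]$. The function
$g(\xi,s)=s^{-2}e^{-\xi/(2s)}$ satisfies
\[
  \partial_sg \,=\, \mathcal{A}g~, \qquad\hbox{where}\quad
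  \mathcal{A} \,=\, 2\xi\partial_\xi^2+4\partial_\xi~.
\]
Fix a smooth function $\chi:\R^2\to[0,1]$ such that $\chi(\xi,t)=1$ if
$\xi\le\kappa/4$ and $t\ge-1/2$, while $\chi(\xi,t)=0$ if $\xi\ge\kappa/3$
or $t\le-3/4$. We define
\[
  \varphi(\xi,t) \,=\, \chi(\xi,t)\int_t^\infty g(\xi,\theta^2+t'-t)\,
  b(t')\dd t' \,\ge\, 0~.
\]
Where $\xi\ge0$ and $\nabla\chi\neq0$, the functions $g$ and
$\partial_\xi g$ in this integral are bounded independently of $\theta$.
Since $\int b\le4\theta^2$, it follows that
\begin{equation}\label{testeq}
  -\partial_t\varphi-\mathcal{A}\varphi \,\ge\,
  \chi(\xi,t)\,b(t)\,g(\xi,\theta^2)-C\theta^2~, \qquad \xi\ge0~.
\end{equation}

We have $L_2f\le0$, and $f=0$ on the axis. We use \eqref{weak} with the
test function $\varphi(\xi,t)$, where $\xi=\psi/R^2$ and $t=z/R^2$. After
multiplication by $R^2$, the result is
\begin{equation}\label{tested}
  \int_\Sigma\Bigl(-fu_z(\varphi_t+2\varphi_\xi)+ru_z\varphi_\xi\,\partial_rf
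  +(\varphi_t-ru_r\varphi_\xi)\,\partial_zf\Bigr) \,\le\, 0~,
\end{equation}
where $\Sigma=\{r<R\,,~-3/4\le t\le\max\mathrm{supp}\,b\}\subset D_R$. By
Lemma~\ref{energy}.i), applied to $\pm\Gamma$ with a cut-off supported in
$D_{KR}$,
\begin{equation}\label{fbound}
  \int_\Sigma\bigl(f^2+R^2|\nabla f|^2\bigr) \,\le\, C_\theta R^4N(KR)^2~.
\end{equation}
Write $U=U(R,z)\in[\kappa,1]$ and $\xi_0=Ur^2/(2R^2)$. For $r<R$ we have
$|\xi-\xi_0|\le R^{-2}\int_0^R|u_z-U|\,s\dd s$. Assumption \eqref{hyp1} thus
implies that
\[
  d \,:=\, |v-Ue_z|+|\xi-\xi_0|+R^{-1}
\]
satisfies $\int_\Sigma d^2=o(R^4)$. In \eqref{tested}, we now replace
$u_z$ by $U$ and $\xi$ by $\xi_0$, and we drop the term containing
$\partial_zf$. The error is at most
$C_\theta\int_\Sigma(f+R|\nabla f|)\,d$, which is $o(R^4)N(KR)$ by
\eqref{fbound}. Integrating by parts in $r$ only, we arrive at
\[
  \int_\Sigma fU\,(-\partial_t\varphi-\mathcal{A}\varphi)(\xi_0,t)
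  \,\le\, o(R^4)N(KR)~.
\]
For $r<\theta R$ and $|t|\le\theta^2$, we have $\chi(\xi_0,t)=1$ and
$g(\xi_0,\theta^2)\ge c\theta^{-4}$. Using \eqref{testeq}, we deduce for
large $R$ that
\[
  \theta^{-4}\int_{D_{\theta R}\cap\{b(t)=1\}}f \,\le\, C\theta^2R^4N(KR)~.
\]
The remaining part of $D_{\theta R}$ has relative measure at most
$2\theta^2$ if $R$ is large. This proves \eqref{claim}.

Combining \eqref{claim} and \eqref{hyp2}, we find
\begin{equation}\label{iter}
  N(\theta R/K^3)^2 \,\le\, C\theta^2N(\theta R)\,N(KR)~.
\end{equation}
In particular $N(\theta R/K^3)\le C\theta N(KR)$. Inserting this bound in
\eqref{iter}, written with $\theta/K^3$ instead of $\theta$, gives
$N(\theta R/K^6)\le C\theta^{3/2}N(KR)$. If we fix $\theta$ small enough and
set $\lambda=\theta/K^7$, we obtain $N(\lambda R)\le\lambda^{5/4}N(R)$ for all
large $R$. Since $N(R)\le R$, iteration shows that $N\equiv0$.
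\end{proof}

In case b) of Theorem~\ref{main1}, we apply Proposition~\ref{parallel}
with $\iota=2$, so that $D_R=C_R$. Condition \eqref{hyp1} holds because
$u$ is bounded and $v\to U_\infty e_z$ as $r\to\infty$, uniformly in $z$.
Condition \eqref{hyp2} is Proposition~\ref{supbound} for $\pm\Gamma$.
Thus $\Gamma\equiv0$, and the proof of Theorem~\ref{main1} is complete.

\section{Flows without backflow}\label{sec5}

To prove Theorem~\ref{main2}, we may assume in addition to \eqref{norm}
that $u_z\ge\kappa$ everywhere. We verify the two assumptions of
Proposition~\ref{parallel} with $\iota=1$. The bound on the pressure
only gives information upstream, which is why the cylinders $D_R$ are
now essentially one-sided.

\begin{lem}\label{upstream}
If $\sup p<\infty$, then \eqref{hyp1} holds with $\iota=1$.
\end{lem}

\begin{proof}
The function $G=\sup Q-Q$ is non-negative, $\inf G=0$, and
$L_0G=|\omega|^2$ by \eqref{GQ}. For each $\delta>0$ we have
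$|\{G\ge\delta\}\cap C_R^-|=o(R^4)$ as $R\to\infty$. Otherwise,
Proposition~\ref{positivity} would give a fixed positive lower bound for
$G$ on arbitrarily large cylinders. Therefore $V=1-e^{-G}$ satisfies
\begin{equation}\label{Vsmall}
  \lim_{R\to\infty}\fint_{C_R^-}V^{1/2} \,=\, 0~.
\end{equation}
Let $w=e^{-G}u$. Then $|w-u|\le V$, and
\[
  |\div w|^2+|\curl w|^2 \,\le\, Ce^{-G}\bigl(|\omega|^2+|\nabla G|^2\bigr)
  \,=\, CL_0V~.
\]
Fix $A\ge4$ and $0<\delta<1$. We apply Lemma~\ref{energy}.ii) with
$\phi=\eta_{AR}\,\zeta(z/R^2)$, where $\zeta$ is supported in $(-3,0)$ and
equal to $1$ on $[-2,-\delta/2]$. In view of \eqref{Vsmall}, this gives
\begin{equation}\label{divcurl}
  \int_{\{r<AR,\ -2R^2<z<-\delta R^2/2\}}\bigl(|\div w|^2+|\curl w|^2\bigr)
  \,=\, o(R^2)~.
\end{equation}

On any ball $B_{AR}$ centered on the axis, we decompose $w=w_0+h$, where
$w_0\in H^1_0(B_{AR})$ and $h$ is harmonic. Since
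$\Delta w_0=\nabla\div w-\curl\curl w$, we have
$\|\nabla w_0\|_{L^2}\le\|\div w\|_{L^2}+\|\curl w\|_{L^2}$. Moreover
$|h|\le1$, so that $|\nabla h|\le C/(AR)$ on the concentric ball $B_{2R}$.
Hence
\[
  \int_{B_{2R}}|\nabla w|^2 \,\le\, C\int_{B_{AR}}\bigl(|\div w|^2
  +|\curl w|^2\bigr)+\frac{CR}{A^2}~.
\]
We cover $\Sigma_\delta=\{r<R\,,~-R^2<z<-\delta R^2\}$ by $O(R)$ such balls
$B_{2R}$, whose centers lie in $\Sigma_\delta$ and are spaced by $R$. The
enlarged balls overlap at most $CA$ times, and for large $R$ they are
contained in the region considered in \eqref{divcurl}. Letting
$R\to\infty$ and then $A\to\infty$, we obtain
$\int_{\Sigma_\delta}|\nabla w|^2=o(R^2)$.

By Poincar\'e's inequality, the mean square over $\Sigma_\delta$ of the
deviation of $w$ from its averages on horizontal discs tends to zero. The
same is true for $u$, because of \eqref{Vsmall}. The average of $u$ on the
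disc of radius $R$ at height $z$ is $U(R,z)e_z$, and
$|v-U(R,z)e_z|\le|u-U(R,z)e_z|$. As $u$ is bounded and $\delta$ is
arbitrary, \eqref{hyp1} follows.
\end{proof}

\begin{lem}\label{onesided}
If $u_z\ge\kappa$, then \eqref{hyp2} holds with $\iota=1$.
\end{lem}

\begin{proof}
Let $q\ge1$ and $f=|\Gamma|^q$, so that $L_2(f^2)\le-2|\nabla f|^2$. Given a
cut-off $\phi$, we set
\[
  E \,=\, \int f^2\Bigl(4|\nabla\phi|^2+(u\cdot\nabla\phi^2)_+
  +\frac2r|\partial_r\phi^2|\Bigr)~, \qquad
  I(z) \,=\, \int_{\R^2}f^2\phi^2\dd x'~.
\]
Multiplying by $\phi^2$ and integrating over $\{z<z_1\}$, we find
\begin{equation}\label{slice}
  \int_{z=z_1}\bigl(u_zf^2-\partial_z(f^2)\bigr)\phi^2\dd x'
  +\int_{z<z_1}|\nabla f|^2\phi^2 \,\le\, E~.
\end{equation}
Taking $z_1$ large, we see that $\int|\nabla(f\phi)|^2\le CE$. Since
$u_z\ge\kappa$, it also follows from \eqref{slice} and Young's inequality
that
\[
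  \frac\kappa2\,I(z)-I'(z) \,\le\, E+\frac2\kappa\int_{\R^2}
  f^2|\partial_z\phi|^2\dd x'~.
\]
The function $I$ has compact support. Multiplying by $e^{-\kappa z/2}$ and
integrating from $z$ to $+\infty$, we thus obtain $\sup I\le CE$.
Ladyzhenskaya's inequality in the variable $x'$ now gives
\begin{equation}\label{lady}
  \int(f\phi)^4 \,\le\, C\,\bigl(\sup I\bigr)\int|\nabla(f\phi)|^2
  \,\le\, CE^2~.
\end{equation}

For $j\ge0$, let $s_j=1+2^{-j}$ and
\[
  P_j \,=\, \{\psi<s_jR^2/2\,,~-s_jR^2<z<s_jR\}~,
\]
so that $D_R\subset P_j\subset D_{KR}$. We take for $\phi$ the product of a
function of $\psi$ and a function of $z$, such that $\phi=1$ in $P_{j+1}$
and $\phi=0$ outside $P_j$. We can arrange that
$|\nabla\phi|\le C2^j/R$ and $|\partial_r\phi|/r\le C2^j/R^2$. At the
downstream end we choose $\phi$ non-increasing as a function of $z$ for
fixed $\psi$. As $u_z>0$, we then have $u\cdot\nabla\phi\le0$ there, and
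$(u\cdot\nabla\phi)_+\le C2^j/R^2$ everywhere. Hence
$E\le C4^jR^{-2}\int_{P_j}f^2$, and \eqref{lady} with $q=2^j$ becomes
\[
  R^{-4}\int_{P_{j+1}}|\Gamma|^{2^{j+2}} \,\le\, C\,16^j
  \Bigl(R^{-4}\int_{P_j}|\Gamma|^{2^{j+1}}\Bigr)^2~.
\]
Taking the power $2^{-j-2}$ of both sides and iterating, we conclude that
$\sup_{D_R}\Gamma^2\le CR^{-4}\int_{D_{KR}}\Gamma^2$, which implies
\eqref{hyp2}.
\end{proof}

By Lemmas~\ref{upstream} and \ref{onesided}, Proposition~\ref{parallel}
applies and shows that $\Gamma\equiv0$. As explained at the beginning of
Section~\ref{sec2}, the velocity is then constant. This proves
Theorem~\ref{main2}.

\end{document}
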